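# Beyond Next-to-Leading Order: All-Order High-Energy QCD Corrections to Electroweak Higgs Boson Plus Three Jet Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electroweak Higgs boson plus three jet production is known at next-to-leading order (NLO) in QCD. We determine the leading term of every higher order when the rapidity separation $Y$ of the tagging jets is large. Relative to the Born two-jet rate, the N$^n$LO contribution grows as $\alpha_s^{n+1}Y^n$. It is generated by a gluon ladder that ends on a quark pair inside the rapidity gap. We obtain its coefficient for every $n$, for general jet cuts, at full colour and without assuming the $t$-channel approximation. For rapidity-ordered tagging jets the series sums to a single integral, whose NLO and NNLO terms we evaluate analytically.

## 1 Introduction

Since the discovery of the Higgs boson [1], vector boson fusion (VBF) has become one of the main ways to measure its couplings. The exchanged weak bosons carry no colour, so little radiation is expected between the two tagging jets. A central jet veto (CJV) uses this to reject QCD backgrounds [2]. The signal lost to the veto is set by the ratio of the electroweak (EW) $Hjjj$ and $Hjj$ cross sections.

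NLO corrections to $Hjjj$ were first obtained in the $t$-channel approximation [3]. Campanario, Figy, Plätzer and Sjödahl completed them by including all topologies and the pentagon and hexagon diagrams [4]. The two calculations were compared in Ref. [5]. To our knowledge, NLO remains the highest order available for three jets. It is the accuracy at which they enter the NNLO $Hjj$ calculations [6] and recent merged simulations [7], and the N$^3$LO result [8] is inclusive over jets. Colour exchange between the quark lines has been studied for $Hjj$ at NNLO [9].

Logarithms of the veto scale were resummed in Ref. [10], and non-global and super-leading logarithms were recently added [11]. High-energy logarithms, that is powers of $Y$, have been resummed for the gluon fusion background [12]. The absence of a Balitsky–Fadin–Kuraev–Lipatov (BFKL) ladder [13] has been regarded as characteristic of the signal [14].

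We show that the signal does contain such a ladder and that it dominates the three-jet rate at large $Y$. A tagging jet can recoil against a gluon, while the weak boson couples to a quark pair in the gap. This gives the terms $\alpha_s^{n+1}Y^n$ for all $n\ge1$. The term with $n=1$ is contained in the numerical calculation of Ref. [4]. Those with $n\ge2$ go beyond it.

The closest earlier work is on forward jets in deep inelastic scattering [15], where the same ladder ends on a virtual photon. We also draw on the known off-shell pair production vertex [16] and photon impact factor [17], which are limits of the expressions derived below. What is new is the proof that this mechanism gives all leading logarithms of the full EW $Hjjj$ process, the vertex with the Higgs boson recoil retained, and the resulting three-jet rates.

Section 2 contains the derivation. Section 3 gives the rates and distributions, and Section 4 concludes.

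## 2 Calculational Details

We work at $\mathcal O(\alpha_{EW}^3)$ with five massless flavours and a diagonal CKM matrix. The Higgs boson couples only to $V=W,Z$. Every diagram therefore contains one $V$ line, of mass $M$, which carries the $HVV$ vertex and has both ends on quark lines.

The tagging jets have transverse momenta $p_{1,2}$ and rapidities $y_{1,2}$. We fix these and the Higgs boson rapidity $y_H$, write $d\Gamma=dy_1dy_2dy_H\,d^2p_1d^2p_2$, and integrate over everything else. The limit considered is

$$Y_1=y_1-y_H\to\infty,\qquad Y_2=y_H-y_2\to\infty,\qquad Y_1\sim Y_2\sim Y,$$

at fixed transverse momenta, jet threshold and momentum fractions $x_{1,2}$. Transverse vectors are treated as complex numbers, with $k^2\equiv|k|^2$. We use $k^\pm=k^0\pm k^3$, $T_F=1/2$ and $\bar\alpha=N_c\alpha_s/\pi$.

The incoming partons $a$ and $b$ move along the plus and minus directions. At leading power their currents are $2p_a^\mu$ and $2p_b^\mu$. Let $c=(g_L^2+g_R^2)/2$ be the squared coupling of a parton to $V$. The averaged Born matrix element is then

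$$\overline{|\mathcal M_B|^2}=\frac{4\hat s^2c_ac_b\,g_{HVV}^2}{(p_1^2+M^2)^2(p_2^2+M^2)^2},$$

and the Born cross section is

$$\frac{d\sigma_B}{d\Gamma}=\sum_V B_V\,F_1^VF_2^V,\qquad B_V=\frac{g_{HVV}^2}{64\pi^5(p_1^2+M^2)^2(p_2^2+M^2)^2}.\tag{1}$$

Here $V=W^+,W^-,Z$ is the boson passing from side 1 to side 2, and $F_i^V=\sum_ac_a^V\,x_if_a(x_i)$ runs over the partons that can emit or absorb it. We also need the colour-weighted density $G_i=\sum_aC_a\,x_if_a(x_i)$, with $C_q=C_F$ and $C_g=N_c$.

**Input from the literature.** We use two standard results.

1. *Rapidity factorization* [18]. At leading power, an amplitude is a sum of graphs whose vertices are local in rapidity and are joined by exchanged spin-one bosons. Quark exchange is power suppressed. Powers of $Y$ arise only from integrating over the rapidity of a vertex, at most one per vertex. A vertex that produces no particle gives such a power only if it contains a loop. In our case the exchanged bosons are Reggeized gluons ($R$) and the colourless $V$.

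2. *The multi-Regge form* [13], written with a resolution scale $\lambda\to0$ [19]. Let a single Reggeon emit a gluon with rapidity $\xi$ and transverse momentum $|l|>\lambda$, so that its own momentum changes from $k$ to $k-l$. This multiplies the cross section by
$$\bar\alpha\,d\xi\,\frac{d^2l}{\pi l^2}\,\frac{k^2}{(k-l)^2}.$$
Virtual and unresolved gluons give a factor $(\lambda^2/k^2)^{\bar\alpha\Delta\xi}$ for each rapidity interval $\Delta\xi$.

**The leading graphs.** A connected QCD subgraph with $e$ coloured legs and $L$ loops is of order $g_s^{e-2+2L}$. This has three consequences.

- Attaching $n_1$ and $n_2$ Reggeons to the incoming partons costs at least $g_s^{n_1+n_2}$.
- A vertex that produces partons in the gap costs at least $g_s$. It must be attached to the rest of the graph from both sides. The single $V$ line cannot supply both attachments and also produce the partons, so the vertex has a Reggeon leg. The only such vertices of order $g_s$ are $RR\to g$ and $RV\to q\bar q'$.
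- Each virtual power of $Y$ costs at least $g_s^2$. The vertices of this order have two Reggeon legs. They are the gluon trajectory and a quark loop $RRV$.

Consider a graph with $m$ production vertices in the gap and $\ell$ virtual powers of $Y$. Its square, integrated over rapidities, is at most of order

$$\alpha_s^{n_1+n_2}(\alpha_sY)^{m+\ell}.\tag{2}$$

An interference term scales as the geometric mean of two such expressions.

If $m=0$, the third jet lies next to a tagging jet. It costs a factor $\alpha_s$ and gives no power of $Y$. Any dependence on $Y$ requires Reggeons, and colour conservation requires at least two of them in the product of the two graphs. These contributions are therefore independent of $Y$, or of order $\alpha_s^2(\alpha_sY)^\ell$.

If $m\ge1$, then $n_1+n_2\ge1$. Otherwise both ends of the $V$ line would sit on the incoming partons and the partons in the gap would be disconnected. The leading terms are thus $\alpha_s(\alpha_sY)^n$. They require $n_1+n_2=1$ and the lowest order at every vertex.

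Take $(n_1,n_2)=(1,0)$. One end of the $V$ line is then on $b$. The Reggeon that leaves $a$ passes through vertices with two Reggeon legs, and it can terminate only on $RV\to q\bar q'$. This uses the other end of the $V$ line, which excludes the $RRV$ loop. Ordered in rapidity, the only leading graphs are

$$j_1\;\overset{R}{\longleftrightarrow}\;g\;\overset{R}{\longleftrightarrow}\cdots\overset{R}{\longleftrightarrow}\;g\;\overset{R}{\longleftrightarrow}\;(q\bar q')\;\overset{V}{\longleftrightarrow}\;H\;\overset{V}{\longleftrightarrow}\;j_2\tag{3}$$

and their mirror images. The two classes do not interfere, because a single colour generator on an incoming line has zero trace.

Higgsstrahlung, interference between the $s$, $t$ and $u$ channels, and colour exchange parallel to the $V$ line are not of the form (3). At every order they lose at least one power of $Y$. Fixing the rapidity of a jet inside the gap removes one power of $Y$ from every term in (2), so the same graphs also dominate the distributions in the gap.

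**The pair vertex.** Let the quark and antiquark have transverse momenta $\kappa_1,\kappa_2$ and minus components $zq^-,\bar zq^-$, where $\bar z=1-z$. The Reggeon supplies transverse momentum $k$ and no minus momentum. The weak boson supplies $q=\kappa_1+\kappa_2-k$, the minus component $q^-$ and the plus component $-p_H^+$. Its virtuality is $-Q^2$, with

$$Q^2=q^2+\nu,\qquad \nu=p_H^+q^-\equiv M^2e^{y_H-\eta}.\tag{4}$$

This defines the rapidity $\eta$ of the pair. We keep $\nu$, so the pair may be close to the Higgs boson.

There are two diagrams, with the Reggeon on the antiquark or on the quark. The two lines leaving the weak vertex have transverse momenta $(u,v)=(\kappa_1,\kappa_2-k)$ in the first and $(\kappa_1-k,\kappa_2)$ in the second. The internal quark has virtuality $-\mathcal D/z$ and $-\mathcal D/\bar z$ respectively, where

$$\mathcal D=\bar zu^2+zv^2+z\bar z\nu.$$

The Reggeon vertex is $2\gamma\cdot p_a$ and the weak vertex is $2\gamma\cdot p_b$. Since $(\gamma\cdot p_a)^2=0$, the internal momentum in the numerator can be put on shell by changing its plus component. With the spinors $(\kappa/\sqrt{\kappa^-},\sqrt{\kappa^-})$, the Reggeon vertex gives $2p_a^+\bar zq^-$ or $2p_a^+zq^-$. The weak vertex gives $2p_b^-uv^*/(q^-\sqrt{z\bar z})$.

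The two diagrams have the same colour factor and opposite signs. Up to a phase, their sum is $4\hat s\sqrt{z\bar z}\,A$, with

$$A=\Psi(\kappa_1,\kappa_2-k)-\Psi(\kappa_1-k,\kappa_2),\qquad \Psi(u,v)=\frac{uv^*}{\bar zu^2+zv^2+z\bar z\nu}.\tag{5}$$

The other helicity of the pair gives $A^*$. Without ladder gluons, $k=-p_1$, and for a pair of flavour $f$

$$\overline{|\mathcal M|^2}=\frac{32g_s^4\,C_aT_F\,c_fc_b\,g_{HVV}^2\,\hat s^2\,z\bar z\,|A|^2}{k^4(Q^2+M^2)^2(p_2^2+M^2)^2}.\tag{6}$$

The pair adds $d^2\kappa_1d^2\kappa_2\,dz\,d\eta/[(16\pi^3)^2z\bar z]$ to the phase space. Relative to the Born cross section, its effect is therefore to replace $c_a$ by $C_ac_f\,E(p_1)\,d\eta\,d\phi$, where

$$E(p)=\frac{\alpha_s^2T_F}{\pi^2}\frac{(p^2+M^2)^2}{p^2M^2},\qquad d\phi(k,\nu)=\frac{M^2\,|A|^2}{2\pi^2k^2(Q^2+M^2)^2}\,d^2\kappa_1\,d^2\kappa_2\,dz.\tag{7}$$

At $\nu=0$ the $z$ integral is elementary. We use

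$$\int_0^1\frac{dz}{(\bar z\alpha+z\beta)(\bar z\alpha'+z\beta')}=\frac{\ln(\alpha\beta'/\alpha'\beta)}{\alpha\beta'-\alpha'\beta}.$$

Each squared term of (5) integrates to one, and the cross term depends on a single cross ratio:

$$\frac12\int_0^1dz\,|A|^2=\Omega(\zeta)=1-\frac{\mathrm{Re}\,\zeta\;\ln|\zeta|^2}{|\zeta|^2-1},\qquad \zeta=\frac{\kappa_1\kappa_2}{(\kappa_1-k)(\kappa_2-k)}.\tag{8}$$

Note that $0\le\Omega\le2$. The same function occurs, in coordinate space, in the quark-loop correction to dipole evolution [20].

**The all-order cross section.** We now insert the ladder. The factors $k^2/(k-l)^2$ cancel pairwise and turn the $1/k^4$ of (6) into $1/(k_0^2k_r^2)$, where $r$ is the number of gluons. For a jet measurement $J$ we obtain

$$\frac{d\sigma_3}{d\Gamma}=\sum_VB_V\,c_\Sigma^V\Big[G_1F_2^V\,E(p_1)\,W(p_1)+F_1^VG_2\,E(p_2)\,W(p_2)\Big],\tag{9}$$

$$W(p_1)=\sum_{r\ge0}\int d\eta\prod_{i=1}^r\left[\bar\alpha\int d\xi_i\int_{|l_i|>\lambda}\frac{d^2l_i}{\pi l_i^2}\right]\prod_{i=0}^r\left(\frac{\lambda^2}{k_i^2}\right)^{\bar\alpha(\xi_i-\xi_{i+1})}\int d\phi(k_r,\nu)\,J.\tag{10}$$

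Here $y_1=\xi_0>\xi_1>\dots>\xi_{r+1}=\eta$, $k_0=-p_1$ and $k_i=k_{i-1}-l_i$. The function $W(p_2)$ is the mirror image. The constant $c_\Sigma^V=\sum_fc_f^V$ sums over the flavours of the pair. For $W$ exchange it is twice the coupling of a single quark, since there are two light doublets.

**The integrated vertex.** Set $u=P+zq$, $v=\bar zq-P$ and $\epsilon^2=z\bar zQ^2$. Then

$$\Psi+1=\frac{z\bar z(Q^2+q^2)+(\bar z-z)P\cdot q-iP\times q}{P^2+\epsilon^2}.$$

The two terms of (5) differ by $P\to P-k$. Let $\delta S$ and $\delta U$ be the changes of $1/(P^2+\epsilon^2)$ and $P/(P^2+\epsilon^2)$ under this shift. Averaging over the direction of $q$ gives

$$\langle|A|^2\rangle=z^2\bar z^2(Q^2+q^2)^2(\delta S)^2+(z^2+\bar z^2)\,q^2(\delta U)^2.$$

A Fourier transformation, followed by the Mellin representation of $J_0$, yields

$$\begin{aligned}\int d^2P\begin{pmatrix}(\delta S)^2\\(\delta U)^2\end{pmatrix}&=4\pi\int_0^\infty b\,db\,[1-J_0(|k|b)]\begin{pmatrix}K_0^2(\epsilon b)\\ \epsilon^2K_1^2(\epsilon b)\end{pmatrix}\\&=2\pi\int\frac{d\beta}{2\pi i}\left(\frac{k^2}{\epsilon^2}\right)^{\beta}\frac{\Gamma(1-\beta)\Gamma^3(1+\beta)}{\beta\,\Gamma(2+2\beta)}\begin{pmatrix}1/\epsilon^2\\(1+\beta)/\beta\end{pmatrix}.\end{aligned}$$

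All Mellin contours have real part $1/2$. The $z$ integrals are beta functions. With $\gamma=1-\beta$ and $t=1-\nu/Q^2$ we find

$$\int d\phi(k,\nu)=\int_\nu^\infty\frac{M^2\,dQ^2}{(Q^2+M^2)^2}\int\frac{d\gamma}{2\pi i}\left(\frac{Q^2}{k^2}\right)^\gamma h(\gamma,t),\tag{11}$$

$$h(\gamma,t)=\frac{\pi^2\cos\pi\gamma}{\sin^2\pi\gamma}\;\frac{t(1+\gamma)(2-\gamma)+\tfrac12(1+t)^2\gamma(1-\gamma)}{(1-2\gamma)(1+2\gamma)(3-2\gamma)}.\tag{12}$$

Equation (11) tends to a constant for $\nu\to0$ and falls as a power for $\nu\to\infty$. The pair is therefore confined to $y_H\lesssim\eta\lesssim y_1$. If the measurement covers the whole gap, we may set $\nu=0$ and integrate $\eta$ over an interval of length $Y_1$. The error has one power of $Y$ fewer.

**Checks.** The vertex (5) vanishes for $k\to0$, and for $q\to0$ at $\nu=0$, as gauge invariance requires. At $t=1$, the two terms of (12) reproduce the transverse and longitudinal photon impact factors [17].

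The normalization can be checked by collinear factorization at $p^2\ll M^2$. Parton $a$ emits a gluon with probability $\alpha_sC_a\,d\eta\,d^2p/(\pi^2p^2)$. The gluon contains $\frac{2\alpha_sT_F}{3\pi}\ln(M^2/p^2)$ quarks plus antiquarks of each flavour. Each of these scatters with weight $c_f\int d^2q/(q^2+M^2)^2=c_f\pi/M^2$. The product agrees with (7), because the pole $h\simeq2/(3\gamma^2)$ gives $\int d\phi\simeq\frac23\ln(M^2/p^2)$.

## 3 Results

Jets are defined with the anti-$k_T$ algorithm [21], with radius $D$ and threshold $p_0$. We consider two choices of tagging jets:

- (A) the two hardest jets, as in Ref. [4];
- (B) the most forward and the most backward jet.

**The three-jet rate.** Let $W_\mu$ denote (10) with all non-tagging jets softer than $\mu$. The weight for at least three jets is then

$$W=W_{\mu_t}-W_{p_0},\qquad \mu_t=\begin{cases}\min(|p_1|,|p_2|)&\text{for (A)},\\ \infty&\text{for (B)}.\end{cases}\tag{13}$$

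At this accuracy each ladder gluon forms its own jet. Differentiate the ladder with respect to its length and write the virtual term as $\ln(k^2/\lambda^2)=\int_{\lambda<|l|<|k|}d^2l/(\pi l^2)$. The limit $\lambda\to0$ can then be taken, and gives the kernel

$$(K_\mu\varphi)(k)=\int\frac{d^2l}{\pi l^2}\Big[\theta(\mu-|l|)\,\varphi(k-l)-\theta(|k|-|l|)\,\varphi(k)\Big].\tag{14}$$

Integrating over $\eta$, we obtain the main result,

$$\boxed{\;W_\mu(p,Y)=\sum_{n\ge1}\frac{\bar\alpha^{\,n-1}Y^n}{n!}\,\big(K_\mu^{\,n-1}\varphi_\mu\big)(p)\;}\tag{15}$$

with $Y=Y_1$ or $Y_2$ on the respective side. Inserted in (9), the $n$th term is the N$^n$LO contribution to the EW $Hjjj$ cross section, up to $\mathcal O(\alpha_s^{n+1}Y^{n-1})$. Dividing by the inclusive $Hjj$ cross section instead of (1) changes only such subleading terms.

The function $\varphi_\mu(k)$ is the integral of $d\phi(k,0)$ over pairs whose jets are softer than $\mu$. If the merging of the quark with the antiquark is neglected, an $\mathcal O(D^2)$ effect that (7) retains, then

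$$\varphi_\mu(k)=\frac{M^2}{\pi^2k^2}\int_{|\kappa_1|,|\kappa_2|<\mu}\frac{d^2\kappa_1\,d^2\kappa_2\;\Omega(\zeta)}{[(\kappa_1+\kappa_2-k)^2+M^2]^2}.\tag{16}$$

All terms of (15) are finite. The subtraction in (14) removes the singularity at $l=0$, and $0\le\varphi_\mu\le\varphi_\infty$ grows only logarithmically as $k\to0$.

**Dependence on the jet threshold.** For $\mu\ll|k|$ we have $\zeta\to0$ and $\Omega\to1$, so that $\varphi_\mu\simeq M^2\mu^4/[k^2(k^2+M^2)^2]$. On a function that varies on the scale $|k|$, the kernel (14) reduces to multiplication by $-\ln(k^2/\mu^2)$. Hence, order by order,

$$E(p)\,W_\mu\simeq\frac{\alpha_s^2T_F}{\pi^2}\,\frac{\mu^4}{p^4}\,\frac{1-(\mu^2/p^2)^{\bar\alpha Y}}{\bar\alpha\ln(p^2/\mu^2)}\qquad(\mu\ll|p|).\tag{17}$$

The threshold thus enters (13) only at order $p_0^4/p^4$, up to logarithms. For choice (A), Eq. (17) also shows that the side of the harder tagging jet is strongly suppressed when the two jets are unbalanced.

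**Closed forms for choice (B).** The powers $(k^2)^{-\gamma}$ are eigenfunctions of $K_\infty$, with eigenvalue $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ [13]. At $\nu=0$, the $Q^2$ integral in (11) gives $(M^2/k^2)^\gamma\,\pi\gamma/\sin\pi\gamma$. With $\tau=p^2/M^2$, the series (15) sums to

$$W_\infty=\int\frac{d\gamma}{2\pi i}\,\tau^{-\gamma}\,w(\gamma)\,\varrho(\gamma)\,\frac{e^{\bar\alpha\chi(\gamma)Y}-1}{\bar\alpha\chi(\gamma)}\equiv\sum_{n\ge1}\frac{\bar\alpha^{\,n-1}Y^n}{n!}\,\rho_n(\tau),\tag{18}$$

where

$$w(\gamma)=\frac{\pi^3\cos\pi\gamma}{\sin^3\pi\gamma}=\sum_{j\in\mathbb Z}\frac1{(\gamma+j)^3},$$

$$\varrho(\gamma)=\frac{\gamma(2+3\gamma-3\gamma^2)}{(1-4\gamma^2)(3-2\gamma)}=-\frac38+\frac1{128}\left[\frac{22}{\frac12-\gamma}+\frac1{\frac12+\gamma}+\frac3{\frac32-\gamma}\right].$$

The poles of $\varrho$ are cancelled by zeros of $w$. For $\tau<1$ we close the contour on the poles at $\gamma=-j$. With $L=\ln\tau$, the NLO coefficient is

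$$\rho_1=\frac1{128}\left[\frac{3+22\tau-\tau^2}{\tau^{3/2}}\,\Lambda+L^2+4L+8-\frac3\tau(L^2-4L+8)\right]-\frac{3L^2}{16(1-\tau)},\tag{19}$$

$$\Lambda(\tau)=\sum_{j\ge0}\tau^{\,d}\left[\frac{L^2}{2d}-\frac L{d^2}+\frac1{d^3}\right],\qquad d=j+\tfrac12.$$

The reflection $\gamma\to1-\gamma$ gives $\Lambda(\tau)=\Lambda(1/\tau)$, which extends (19) to $\tau>1$.

For the NNLO coefficient we put $\gamma=-j+\delta$ and $S_m=\sum_{i=1}^ji^{-m}$. Then $w=\delta^{-3}+\mathcal O(\delta)$ and

$$\chi=\delta^{-1}-2S_1-2S_2\delta+2(\zeta_3-S_3)\delta^2+\mathcal O(\delta^3).$$

With $g(\gamma)=\tau^{-\gamma}\varrho(\gamma)$, the residues sum to

$$\rho_2=\sum_{j\ge0}\Big[\tfrac16g'''-S_1g''-2S_2g'+2(\zeta_3-S_3)g\Big]_{\gamma=-j}\qquad(\tau<1).\tag{20}$$

For $\tau>1$, one replaces $g$ by $\tau^{\gamma-1}\varrho(\gamma)(1-\gamma)/\gamma$, again by reflection.

At $\tau=1$ the constant in $\varrho$ drops out of the integral, because $w$ is odd under the reflection. The first pole term of $\varrho$ leads to

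$$\Sigma=\sum_{j\ge0}\left[\frac1{d^4}-\frac{2S_1}{d^3}-\frac{2S_2}{d^2}+\frac{2(\zeta_3-S_3)}{d}\right]=\frac{53}2\zeta_4-32\,\mathrm{Li}_4(\tfrac12)+8\zeta_2\ln^22-\frac43\ln^42\approx18.137,$$

by standard weight-four Euler sums. The third pole term gives the same series with $d=j+\frac32$, which equals $\Sigma+16-28\zeta_3$ after a shift of $j$. The second gives minus this, by reflection. Therefore

$$\rho_1(1)=\frac{21\zeta_3-2}{16}\approx1.453,\qquad \rho_2(1)=\frac{3\Sigma+4-7\zeta_3}{16}\approx3.125.\tag{21}$$

As an illustration, take $W$ fusion with an incoming quark, $|p_1|=M_W$ and $\alpha_s=0.118$. Side 1 then contributes

$$\frac{\sigma_3}{\sigma_B}\simeq\frac{16\alpha_s^2}{3\pi^2}\,Y_1\Big[\rho_1(1)+\tfrac12\rho_2(1)\,\bar\alpha Y_1+\dots\Big]\approx0.011\,Y_1\,\big(1+0.12\,Y_1+\dots\big).\tag{22}$$

By (17), a threshold of 20 GeV changes the first term by about $0.1\%$. At $Y_1=3$ the NNLO term is $36\%$ of the NLO term. For choice (A) the NLO coefficient is smaller, since the integrand of (16) is positive.

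For $\bar\alpha Y\gg1$, the saddle point of (18) at $\gamma=\frac12$ gives

$$W_\infty\simeq\frac{11\pi^4}{64\sqrt\tau}\,\frac{e^{\omega Y}}{\omega\sqrt{56\pi\zeta_3\,\bar\alpha Y}},\qquad\omega=4\bar\alpha\ln2.\tag{23}$$

At leading logarithmic accuracy the three-jet rate therefore grows as a power of the dijet mass, relative to the Born rate.

**Distributions of the third jet.** The transverse momentum spectrum of the hardest non-tagging jet follows from $\partial W_\mu/\partial\mu$ at $\mu=p_{T,3}<\mu_t$. By (17), this contribution vanishes as $p_{T,3}^3$, up to logarithms, at small $p_{T,3}$. The jets it describes are hard, and a resummation of soft gluons [10, 11] does not generate them.

For a general measurement, such as the rapidity of the third jet or a veto in a fixed central window, we expand (10) with $\nu$ retained. With $k=-p_1$,

$$\begin{aligned}W={}&\int d\eta\int d\phi(k,\nu)\,J_{q\bar q}\\&+\bar\alpha\int d\eta\int_\eta^{y_1}d\xi\int\frac{d^2l}{\pi l^2}\left[\int d\phi(k-l,\nu)\,J_{q\bar qg}-\theta(|k|-|l|)\int d\phi(k,\nu)\,J_{q\bar q}\right]+\mathcal O(\bar\alpha^2).\end{aligned}\tag{24}$$

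The first line is the large-$Y$ limit of the NLO distribution. The second is the leading term of the NNLO distribution, and is finite for any infrared safe $J$.

The LO distribution has $n_1=n_2=0$ and falls exponentially away from the tagging jets. The first line of (24) instead forms a plateau between each tagging jet and the Higgs boson. Deep inside a wide gap, the NLO calculation is thus the first order that does not vanish at leading power, and the local $K$ factor grows exponentially with the width of the gap. The second line of (24) is the leading correction to this plateau. For choice (B) at $\tau=1$, it multiplies the density of pairs by $1+2.15\,\bar\alpha\,(y_1-\eta)$.

## 4 Conclusions

We have determined the leading high-energy term of EW $Hjjj$ production at NNLO and at every higher order in QCD. The result is given by Eqs. (9) and (15) for the rate, and by Eq. (10) for distributions inside the gap. A single class of $t$-channel graphs contributes, so the $t$-channel approximation is exact at this accuracy to all orders. The terms with $n\ge2$ can be added to the full NLO calculation of Ref. [4] without double counting.

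Colour-singlet exchange at Born level does not keep the gap empty as it widens. The rate of events that fail a CJV grows linearly with $Y$ at NLO and quadratically at NNLO, and these terms barely depend on the veto threshold.

This is not a complete NNLO calculation. Terms with fewer powers of $Y$ are not determined, and they need not be small at LHC separations. Subleading corrections are also known to reduce the exponent in (23) [22]. The numbers quoted are values of the asymptotic formulae, and we have not compared them with a numerical NLO program.

## References

[1] ATLAS Collaboration, Phys. Lett. B716 (2012) 1; CMS Collaboration, Phys. Lett. B716 (2012) 30.

[2] Yu. L. Dokshitzer, V. A. Khoze and T. Sjöstrand, Phys. Lett. B274 (1992) 116; V. D. Barger, R. J. N. Phillips and D. Zeppenfeld, Phys. Lett. B346 (1995) 106.

[3] T. Figy, V. Hankele and D. Zeppenfeld, JHEP 02 (2008) 076.

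[4] F. Campanario, T. M. Figy, S. Plätzer and M. Sjödahl, Phys. Rev. Lett. 111 (2013) 211802; arXiv:1407.5050.

[5] F. Campanario, T. M. Figy, S. Plätzer, M. Rauch, P. Schichtel and M. Sjödahl, arXiv:1802.09955.

[6] M. Cacciari, F. A. Dreyer, A. Karlberg, G. P. Salam and G. Zanderighi, arXiv:1506.02660; J. Cruz-Martinez, T. Gehrmann, E. W. N. Glover and A. Huss, arXiv:1802.02445.

[7] T. Chen, T. Figy and T. Kushimo, arXiv:2609.02758.

[8] F. A. Dreyer and A. Karlberg, arXiv:1606.00840.

[9] T. Liu, K. Melnikov and A. A. Penin, arXiv:1906.10899; K. Asteriadis, C. Brønnum-Hansen and K. Melnikov, arXiv:2305.08016.

[10] J. R. Forshaw and M. Sjödahl, JHEP 09 (2007) 119.

[11] T. Becher, P. Hager, M. Neubert, N. Schalch, J. Scholze and D. Schwienbacher, arXiv:2611.03407.

[12] J. R. Andersen, V. Del Duca and C. D. White, arXiv:0808.3696; J. R. Andersen et al., arXiv:1805.04446.

[13] E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP 44 (1976) 443 and 45 (1977) 199; I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.

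[14] L. H. Orr and W. J. Stirling, hep-ph/9806371.

[15] A. H. Mueller, Nucl. Phys. Proc. Suppl. 18C (1991) 125; J. Bartels, A. De Roeck and M. Loewe, Z. Phys. C54 (1992) 635; J. Kwieciński, A. D. Martin and P. J. Sutton, Phys. Rev. D46 (1992) 921.

[16] S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. B366 (1991) 135; J. C. Collins and R. K. Ellis, Nucl. Phys. B360 (1991) 3; V. Del Duca, hep-ph/9604250.

[17] S. Catani and F. Hautmann, Nucl. Phys. B427 (1994) 475.

[18] L. N. Lipatov, Nucl. Phys. B452 (1995) 369; S. Caron-Huot, JHEP 05 (2015) 093; I. Z. Rothstein and I. W. Stewart, JHEP 08 (2016) 025.

[19] C. R. Schmidt, Phys. Rev. Lett. 78 (1997) 4531; L. H. Orr and W. J. Stirling, Phys. Rev. D56 (1997) 5875.

[20] I. Balitsky, Phys. Rev. D75 (2007) 014001; Yu. V. Kovchegov and H. Weigert, Nucl. Phys. A784 (2007) 188.

[21] M. Cacciari, G. P. Salam and G. Soyez, JHEP 04 (2008) 063.

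[22] V. S. Fadin and L. N. Lipatov, Phys. Lett. B429 (1998) 127; M. Ciafaloni and G. Camici, Phys. Lett. B430 (1998) 349.
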